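\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\bis}{\operatorname{bis}}
\newcommand{\eps}{\varepsilon}
\setlist[enumerate]{label=(\roman*),leftmargin=2.5em,itemsep=2pt,topsep=5pt}

\title{An exchange proof of the sharp bisection bounds\\[2pt]
for graphs with bounded maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bisection splits the vertices of a graph into two parts as evenly as
possible. Guo and Gutin (arXiv 2026) showed that a graph with $m$ edges
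and no degree above $k$ can be bisected so that at least
$\frac{k+1}{2k}m$ edges cross if $k$ is odd, and at least
$\frac{k+2}{2(k+1)}m$ edges cross if $k$ is even. Their proof, like that
of the weighted extension by Gerke, Gutin, Yeo and Zhou (arXiv 2026),
rests on structural matching theory. We give a short proof that uses no
matchings and no outside theorem. Induction reduces the problem to graphs
whose degrees all have the same parity. For these graphs, the bound
follows by exchanging pairs of vertices in a suitably chosen maximum
bisection.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Graphs here are finite and simple. The letters $n$ and $m$ stand for the
numbers of vertices and edges of a graph $G$, and $\Delta(G)$ for its
largest degree. A \emph{bisection} of $G$ is a partition $(X,Y)$ of
$V(G)$ with $\bigl||X|-|Y|\bigr|\le1$. Its \emph{size} is the number of
edges that join $X$ to $Y$, and $\bis(G)$ is the largest size of a
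bisection.

Every graph satisfies $\bis(G)\ge m/2$, and a bound on the degrees
improves the factor $1/2$. For odd $k$, Bollob\'as and Scott~\cite{BS}
obtained the factor $\frac{k+1}{2k}$ for $k$-regular graphs. Lee, Loh
and Sudakov~\cite{LLS} reproved this, and reached the same factor for all
graphs with $\Delta(G)\le k$ at the cost of an additive error depending
on $k$. Gerke, Gutin, Yeo and Zhou~\cite[Conjecture~1.1]{GGYZ}
conjectured that no error term is needed, even when the edges carry
nonnegative weights, and confirmed the cases of even $k$ and of $k=3$.
Guo and Gutin then settled the unweighted problem.

\begin{theorem}[Guo and Gutin~\cite{GG}]\label{thm:main}
For every positive integer $k$, a graph $G$ with $m$ edges and
$\Delta(G)\le k$ satisfies
\[
\bis(G)\ge
\begin{cases}
\displaystyle\frac{k+1}{2k}\,m&\text{for odd $k$},\\[8pt]
\displaystyle\frac{k+2}{2(k+1)}\,m&\text{for even $k$}.
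\end{cases}
\]
Neither coefficient can be increased, for any $k$.
\end{theorem}

The proof in~\cite{GG} uses the Gallai--Edmonds decomposition, a
deficiency form of Hall's theorem with prescribed coverage, and an
ordered pairing of the vertices. The weighted conjecture has since been
proved by Gerke, Gutin, Yeo and Zhou~\cite{GGYZ2}. This gives a second
proof of Theorem~\ref{thm:main}, through Tutte's theorem, Edmonds'
matching polytope and linear programming duality. Our purpose is to prove
Theorem~\ref{thm:main} directly from the definitions.

\subsection*{Proof strategy}

Let $k$ be odd. An edge whose end-vertices have degrees of different
parity can be deleted, together with those vertices, and restored after
an induction. We may therefore assume that all degrees have the same
parity. In such a graph, a maximum bisection determines nonnegative
integer labels on the vertices. The labels add up to the number of
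crossing edges minus the number of other edges, and every crossing edge
has an end-vertex with a positive label. If ties between maximum
bisections are broken correctly, then either each unit of label pays for
at most $(k+1)/2$ crossing edges, or the labels add up to at least $n/2$.
Both outcomes give the bound.

The basic moves are known. The inductive step uses two observations from
the pairing method of Lee, Loh and Sudakov~\cite[Section~3]{LLS}: a pair
of vertices placed on opposite sides gains $1/2$ if it is an edge (see
also Gutin and Yeo~\cite{GY}), and gains $1/2$ if it sends an odd number
of edges to the vertices already placed. Degree parity also plays a part
in~\cite{GG}, within factor-critical components. Exchanging two vertices
is the classical move of Kernighan and Lin~\cite{KL}, and it is applied
to bisections of cubic graphs in~\cite[Section~3]{GGYZ}. What we add is
the reduction to a single parity, the tie-breaking rule, and the
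resulting count, which needs no regularity.

Section~\ref{sec:preliminaries} records the effect of an exchange.
Section~\ref{sec:extremal} chooses the bisection, and
Section~\ref{sec:parity} estimates its size. The induction is carried out
in Section~\ref{sec:mainproof}, and Section~\ref{sec:conclusion} comments
on the method.

\section{Exchange preliminaries}\label{sec:preliminaries}

We write $d(v)$ for the degree of a vertex $v$, and $e(U,Z)$ for the
number of edges between disjoint sets $U$ and $Z$. Put $\eps_{xy}=1$ if
$xy$ is an edge, and $\eps_{xy}=0$ otherwise.

Given a bisection $(X,Y)$, let $p(v)$ count the neighbors of $v$ in the
opposite part and $q(v)$ those in its own part. The \emph{surplus} of $v$
is $g(v):=p(v)-q(v)$. Thus
\begin{equation}\label{eq:surplus}
2p(v)=d(v)+g(v),\qquad 2q(v)=d(v)-g(v),\qquad
\sum_{v\in V(G)}g(v)=4e(X,Y)-2m.
\end{equation}

To \emph{exchange} $x\in X$ and $y\in Y$ is to move each of them to the
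other part. Every edge with exactly one end-vertex in $\{x,y\}$ switches
between crossing and not crossing, while the edge $xy$, if present, still
crosses. The size of the bisection therefore increases by
\begin{equation}\label{eq:exchange}
2\eps_{xy}-g(x)-g(y).
\end{equation}

\section{An extremal bisection}\label{sec:extremal}

In this section and the next, $k=2r-1$ is an odd positive integer, and
$G$ is a graph of even order $n\ge2$ with $\Delta(G)\le k$ whose degrees
all have the same parity. Regard bisections as ordered pairs, and choose
one, $(X,Y)$, so that
\begin{enumerate}
\item $e(X,Y)$ is as large as possible;
\item subject to (i), $\min_{x\in X}g(x)$ is as small as possible;
\item subject to (i) and (ii), $\sum_{y\in Y}d(y)$ is as large as possible.
\end{enumerate}
Denote the minimum in (ii) by $-c$, and define labels by
\[
f(x):=\frac{g(x)+c}{2}\quad(x\in X),\qquad
f(y):=\frac{g(y)-c}{2}\quad(y\in Y).
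\]
The labels are integers, because $g(v)\equiv d(v)\pmod 2$ and so all
surpluses have the parity of $c$. Write $f(U)=\sum_{v\in U}f(v)$. Since
$|X|=|Y|$, the last identity in~\eqref{eq:surplus} gives
\begin{equation}\label{eq:sum}
s:=2e(X,Y)-m=f(X)+f(Y).
\end{equation}
By~\eqref{eq:exchange} and (i),
\begin{equation}\label{eq:cover}
f(x)+f(y)\ge\eps_{xy}\qquad\text{for all $x\in X$ and $y\in Y$},
\end{equation}
and when equality holds, exchanging $x$ and $y$ gives another maximum
bisection.

Let $X_0$ and $Y_0$ be the sets of vertices with label $0$ in $X$ and in
$Y$. By the definition of $c$, the labels in $X$ are nonnegative and
$X_0\ne\varnothing$. Taking $x\in X_0$ in~\eqref{eq:cover} shows that the
labels in $Y$ are nonnegative too, and that no edge joins $X_0$ to $Y_0$.

\begin{lemma}[Exchange dichotomy]\label{lem:dichotomy}
At least one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
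\item Every $y\in Y$ has at most $rf(y)$ neighbors in $X_0$.
\item Every $z\in Y_0$ has at least $r$ neighbors in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (a) fails at $y$, and let $K$ be the set of neighbors of $y$
in $X_0$. As $K\ne\varnothing$, we have $f(y)\ge1$. As
$rf(y)<|K|\le k<2r$, it follows that $f(y)=1$ and $|K|\ge r+1$. Fix
$x\in K$.

Exchanging $x$ and $y$ gives a maximum bisection, since
$f(x)+f(y)=1=\eps_{xy}$. Suppose that some $x'\in K\setminus\{x\}$ is not
adjacent to $x$. Then the only neighbor of $x'$ that moves is $y$, which
joins $x'$ in the first part. The surplus of $x'$ falls from $-c$ to
$-c-2$, contrary to (ii). Hence $x$ is adjacent to all other vertices of
$K$, and $q(x)\ge r$.

Now let $z\in Y_0$, and in $(X,Y)$ exchange $x$ with $z$ instead. These
vertices are nonadjacent and have label $0$, so the result is again a
maximum bisection. The vertex $z$ enters the first part and none of its
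neighbors moves, so its surplus changes from $c$ to $-c$. Thus the new
bisection satisfies (ii) as well, and (iii) forces $d(z)\ge d(x)$.
Applying~\eqref{eq:surplus} to $(X,Y)$, we obtain
\[
2p(z)=d(z)+c\ge d(x)+c=2q(x)\ge2r,
\]
which is (b).
\end{proof}

\section{A bisection bound for degrees of equal parity}\label{sec:parity}

\begin{proposition}\label{prop:parity}
Let $k$ be odd, and let $G$ be a graph of even order with
$\Delta(G)\le k$ whose degrees all have the same parity. Then
$\bis(G)\ge\frac{k+1}{2k}m$.
\end{proposition}

\begin{proof}
We keep the notation of Section~\ref{sec:extremal}. As
$e(X,Y)=(m+s)/2$, our task is to show that $m\le ks$. Since $m\le kn/2$,
this holds whenever $s\ge n/2$.

The bisection $(Y,X)$ also satisfies (i), so (ii) implies that
$g(v)\ge-c$ for every vertex $v$ of $G$. If $c<0$, then
$2s=\sum_v g(v)\ge n$ and we are done. Assume that $c\ge0$.

Every $x\in X\setminus X_0$ satisfies $p(x)\le rf(x)$. For $f(x)\ge2$,
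this is because $p(x)\le k<2r$. For $f(x)=1$, it is because
$2p(x)=d(x)+2-c\le2r+1$ and $p(x)$ is an integer. Summing gives
\begin{equation}\label{eq:Xcount}
e(X\setminus X_0,Y)\le rf(X).
\end{equation}

If Lemma~\ref{lem:dichotomy}(a) holds, then $e(X_0,Y)\le rf(Y)$.
Adding~\eqref{eq:Xcount} and using~\eqref{eq:sum}, we get $e(X,Y)\le rs$.
Hence
\[
m=2e(X,Y)-s\le(2r-1)s=ks.
\]

If Lemma~\ref{lem:dichotomy}(b) holds, then at least $r|Y_0|$ edges join
$Y_0$ to $X$. None of them meets $X_0$, so~\eqref{eq:Xcount} gives
$f(X)\ge|Y_0|$. Every label in $Y\setminus Y_0$ is at least $1$, and
therefore
\[
s=f(X)+f(Y)\ge|Y_0|+|Y\setminus Y_0|=\frac n2.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:mainproof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bound for even $k$ is the bound for the odd number $k+1$. So fix an
odd $k$ and use induction on $n$, the case $n\le1$ being trivial.

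If $G$ is disconnected, write it as a disjoint union of two smaller
graphs and bisect each by induction. Uniting a larger part of one with a
smaller part of the other gives the required bisection of $G$.

Suppose next that $G$ has an edge $uv$ with $d(u)+d(v)$ odd. The number
$\ell=d(u)+d(v)-1$ of edges meeting $\{u,v\}$ is even and at most $2k$.
Bisect $G-u-v$ by induction, and add $u$ and $v$ to opposite parts. There
are two ways to do so, and each of the $\ell-1$ edges leaving $\{u,v\}$
crosses in exactly one of them. As $\ell-1$ is odd, one way makes at
least $\ell/2$ of these edges cross. The edge $uv$ crosses too, so
\[
\bis(G)\ge\frac{k+1}{2k}(m-\ell)+\frac\ell2+1\ge\frac{k+1}{2k}\,m,
\]
where the last step uses $\ell\le2k$.

In the remaining case, $G$ is connected and adjacent vertices have
degrees of equal parity, so all degrees have the same parity. If $n$ is
even, Proposition~\ref{prop:parity} applies. If $n$ is odd, then all
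degrees are even, since their sum is even. The proposition then applies
to $G$ with an isolated vertex added, and discarding that vertex leaves a
bisection of $G$ of the same size.

For sharpness, take $G=K_{k+1}$, as in~\cite{GG}. Here $m=k(k+1)/2$,
while $\bis(G)$ is $(k+1)^2/4$ for odd $k$ and $k(k+2)/4$ for even $k$.
In both cases the bound holds with equality.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Sections~\ref{sec:extremal} and~\ref{sec:parity} compare $(X,Y)$ only
with $(Y,X)$ and with the bisections that are one exchange away. It is
therefore enough that none of these improves the three quantities in
(i)--(iii) lexicographically. The quantities take polynomially many
values, so local search, combined with the reductions of
Section~\ref{sec:mainproof}, finds a bisection meeting the bound of
Theorem~\ref{thm:main} in polynomial time.

Integrality is used both in the labels and in the rounding step of the
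induction. The method thus does not recover the weighted theorem
of~\cite{GGYZ2}. It also bypasses, rather than reproves, the bound in
terms of Hall deficiency in~\cite[Proposition~5.1]{GG}, which holds
without any restriction on the degrees.

\end{document}
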